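\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}[remark]{Definition}
\newtheorem{ex}[remark]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Balanced manifolds without rational curves]{Balanced manifolds of positive scalar curvature without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A manifold in the Fujiki class $\mathcal C$ with a balanced metric of positive total scalar curvature is uniruled. We show that this fails for general balanced manifolds in every dimension at least $3$. From dimension $5$ on, the manifold can be simply connected and contain no compact curve at all. The slope criteria for rational connectedness and for the algebraicity of foliations also fail on balanced manifolds, the latter even when the $\partial\db$-lemma holds.\\
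{\em Mathematics Subject Classification (2020)} 32J18 (primary), 53C55, 32M25 (secondary)
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{crs}, Chiose, R\u asdeaconu and \c Suvaina proved that a Moishezon manifold is uniruled if and only if it has a balanced metric of positive total Chern scalar curvature. Their work builds on \cite{bdpp} and \cite{hw}. Such a metric prevents the canonical bundle from being pseudoeffective. By a theorem of Ou \cite{ou}, it therefore forces uniruledness on every manifold in the Fujiki class $\mathcal C$.

In this paper we decide whether the balanced condition alone is enough. The Gauduchon condition is not, because of the Hopf surfaces, but these are not balanced. Twistor spaces, the standard balanced manifolds with non-pseudoeffective canonical bundle, are covered by rational curves.

The answer is nevertheless negative, in a strong sense:

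\begin{thm}\label{main}
For every $n\geq 3$ there is a compact complex $n$-fold $X$ without rational curves which has a balanced metric with semipositive Chern--Ricci form and constant positive Chern scalar curvature. For $n\geq 4$ one can take $X$ simply connected. For $n\geq 5$ one can take $X$ simply connected and without compact curves.
\end{thm}

We then turn to two criteria with stronger hypotheses. A compact K\"ahler manifold whose tangent bundle has positive minimal slope for some Gauduchon metric is rationally connected \cite{lzz}. A foliation of positive minimal slope for a movable class is induced by a meromorphic fibration; this is proved in \cite{cp} for projective manifolds, after \cite{bm}, and in \cite{ou} for K\"ahler manifolds. Neither statement extends:

\begin{thm}\label{slopes}
\textup{(a)} There is a compact balanced fourfold without rational curves whose tangent bundle has positive minimal slope.

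\textup{(b)} There is a compact balanced threefold, and also a compact balanced fivefold satisfying the $\partial\db$-lemma, with a foliation of positive minimal slope whose general leaf lies in no analytic subset of the same dimension.
\end{thm}

The proofs are elementary. We use the balanced metrics on torus bundles of Goldstein and Prokushkin \cite{gp} and of Grantcharov, Grantcharov and Poon \cite{ggp}, and we claim no novelty for that construction. The point is to choose characteristic classes which vanish on a balanced class of the base, but on none of its rational curves.

\section{Definitions and examples}

All manifolds are connected. We denote by $h=\frac{i}{2\pi}\partial\db\log(1+|\zeta|^2)$ the Fubini--Study form of area $1$ on $\PP^1$, and we often omit pull-backs from the notation.

\begin{defn}
A Hermitian metric $\omega$ on a compact complex $n$-fold $X$ is {\it balanced} if $d\omega^{n-1}=0$ \cite{mi}. Its Chern--Ricci form $\rho$ and Chern scalar curvature $s$ are given by
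$$\rho=-i\partial\db\log\det(\omega_{j\bar k}),\qquad s\,\omega^n=n\,\rho\wedge\omega^{n-1}.$$
The degree of a coherent sheaf $\mathcal E$ is $\int_Xc_1(\det\mathcal E)\wedge\omega^{n-1}$. A torsion-free sheaf has {\it positive minimal slope} if all its non-zero torsion-free quotients have positive degree.
\end{defn}

\begin{remark}\label{degree}
The degree is additive in exact sequences. A torsion sheaf has non-negative degree, which is zero only if its support has codimension at least $2$. Hence, if $\mathcal E$ has positive minimal slope, every quotient of $\mathcal E$ has non-negative degree, and positive degree if it has positive rank. It follows that positive minimal slope is preserved by extensions. It also passes from $\mathcal E$ to any torsion-free sheaf of the same rank containing $\mathcal E$.
\end{remark}

We now recall the construction. Let $Z$ be a compact complex manifold of dimension $m$, with Hermitian holomorphic line bundles $L_1,\dots,L_r$. If $\sigma_k$ is a local holomorphic frame of $L_k$, the Chern form of $L_k$ is $c_k=-\frac i{2\pi}\partial\db\log|\sigma_k|^2$. Every closed real $(1,1)$-form with integral periods arises in this way. Let $T=\C^d/\Lambda$ be a compact complex torus, and let $e_1,\dots,e_r\in\Lambda$. The fibre product of the complements of the zero sections of the $L_k$ is a principal $(\C^*)^r$-bundle. Through the homomorphism
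\begin{equation}\label{phi}
\phi:(\C^*)^r\to T,\qquad \phi(t)=\frac1{2\pi i}\sum_k e_k\log t_k,
\end{equation}
it induces a holomorphic principal $T$-bundle $\pi:X\to Z$.

The frames $\sigma_k$ trivialize $X$ locally, and we denote by $w$ the fibre coordinate. If $\sigma_k'=g_k\sigma_k$, then
\begin{equation}\label{transition}
w'=w-\frac1{2\pi i}\sum_k e_k\log g_k.
\end{equation}
Therefore
$$\theta=(\theta_1,\dots,\theta_d)=dw+\frac1{2\pi i}\sum_k e_k\,\partial\log|\sigma_k|^2$$
is a global, $T$-invariant, $\C^d$-valued $(1,0)$-form on $X$. It satisfies
\begin{equation}\label{curvature}
d\theta=-\pi^*F,\qquad F=\sum_k e_kc_k .
\end{equation}

\begin{prop}[cf. \cite{gp}, \cite{ggp}]\label{bundle}
Let $\omega_Z$ be a balanced metric on $Z$ such that $F\wedge\omega_Z^{m-1}=0$. Then
$$\omega=\pi^*\omega_Z+i\sum_j\theta_j\wedge\bar\theta_j$$
is a balanced metric on $X$, whose Chern--Ricci form and Chern scalar curvature are the pull-backs of those of $\omega_Z$. Moreover, every holomorphic map $f:C\to X$ from a compact Riemann surface satisfies
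\begin{equation}\label{lift}
\int_C(\pi\circ f)^*F=0.
\end{equation}
\end{prop}

\begin{proof}
Set $n=m+d$ and $\gamma=i\sum\theta_j\wedge\bar\theta_j$. The form $\omega^{n-1}$ is a linear combination of $\omega_Z^m\wedge\gamma^{d-1}$ and $\omega_Z^{m-1}\wedge\gamma^d$, with constant coefficients. By \eqref{curvature}, each term of $d\gamma$ contains a component of $F$ or of $\bar F$, so $\omega_Z^{m-1}\wedge d\gamma=0$. Hence $d\omega^{n-1}=0$.

Locally, $\omega^n$ is a constant multiple of $\omega_Z^m\wedge\prod_j i\,dw_j\wedge d\bar w_j$. This gives the statement on $\rho$, and taking traces gives the statement on $s$. Finally, \eqref{lift} follows from \eqref{curvature} and Stokes' theorem.
\end{proof}

\begin{ex}\label{first}
Let $E$ be an elliptic curve, $\eta$ its flat K\"ahler form of area $1$, and $M$ a line bundle with Chern form $\eta$. Take
$$Z=\PP^1\times E,\qquad\omega_Z=h+\eta,\qquad L_1=\OO(-1)\otimes M.$$
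Let $T$ be any torus of dimension $n-2\geq 1$, and let $e_1\neq0$. Then $F=e_1(\eta-h)$, so $F\wedge\omega_Z=0$. Thus $X$ is a balanced $n$-fold with $\rho=4\pi h$ and $s=4\pi$.

Let $f:\PP^1\to X$ be holomorphic. Its projection to $E$ is constant, so by \eqref{lift} its projection to $\PP^1$ has degree $0$. Then $f$ maps into a fibre of $\pi$, which is a torus, and $f$ is constant. This proves the first assertion of Theorem \ref{main}.
\end{ex}

\begin{remark}
The bound $n\geq3$ is optimal, because a balanced metric on a surface is K\"ahler.
\end{remark}

\section{Simply connected manifolds without curves}

To finish the proof of Theorem \ref{main}, we replace the elliptic curve of Example \ref{first} by a K3 surface which has many line bundles but no curves.

\subsection{Preliminaries}

Let $\Gamma=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice. We use three standard facts (\cite{hu}, Chapters 7 and 8):
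\begin{itemize}
\item every $\sigma\in\Gamma\otimes\C$ with $\sigma^2=0$ and $\sigma\cdot\bar\sigma>0$ is the period of a marked K3 surface;
\item every K3 surface is K\"ahler;
\item a class in the positive cone is K\"ahler if it is positive on every smooth rational curve.
\end{itemize}

\begin{prop}\label{k3}
There is a K3 surface $S$ without curves, with a Ricci-flat K\"ahler metric $\omega_S$ and closed real $(1,1)$-forms $a_1,\dots,a_6$, such that:

\textup{(i)} the classes of the $a_k$ are part of a basis of $H^2(S,\Z)$;

\textup{(ii)} with respect to $\omega_S$, the trace of $a_1$ is a constant $\lambda>0$, and the traces of $a_2,\dots,a_6$ vanish.
\end{prop}

\begin{proof}
In each of two copies of $U$, take the vector $(1,-2)$. The Dynkin diagram of $E_8$ has four pairwise non-adjacent vertices, that is, four orthogonal simple roots $r_1,\dots,r_4$. In each copy of $E_8(-1)$, take $r_1+r_2$ and $r_3+r_4$. We obtain six orthogonal vectors $a_1,\dots,a_6$ of square $-4$, which are part of a basis of $\Gamma$. Let $N$ be the lattice that they span.

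The lattice $N^\perp$ has signature $(3,13)$, so the periods in $N^\perp\otimes\C$ form a non-empty open subset of an irreducible quadric. A very general such period is orthogonal to no non-zero vector of $N^\perp$. Since $N$ is primitive, the corresponding surface $S$ has N\'eron--Severi group $N$. An irreducible curve on $S$ would give a non-zero vector of $N$ of square at least $-2$, by adjunction. Hence $S$ has no curves, and its K\"ahler cone is the whole positive cone.

The space $H^{1,1}(S,\mathbb R)$ has signature $(1,19)$ and $N$ is negative definite. So the positive cone contains a class $x$ orthogonal to $N$. For small $\varepsilon>0$ the class $\kappa=x-\varepsilon a_1$ is K\"ahler, and
$$\kappa\cdot a_1=4\varepsilon,\qquad \kappa\cdot a_k=0\quad(k\geq2).$$
Let $\omega_S$ be the Ricci-flat metric in $\kappa$ \cite{ya}, and represent the $a_k$ by harmonic forms. The trace of a harmonic $(1,1)$-form is a harmonic function. Thus the trace of $a_k$ is the constant $2\,\kappa\cdot a_k/\kappa^2$.
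\end{proof}

\subsection{The proof of Theorem \ref{main}}

Fix $d\in\{1,2,3\}$ and a torus $T=\C^d/\Lambda$. If $d\geq2$, we take $T$ very general, so that it contains no curves. Let $e_1,\dots,e_{2d}$ be a basis of $\Lambda$, and set
$$Z=\PP^1\times S,\qquad \omega_Z=\lambda^{-1}h+\omega_S,$$
$$c_1=h-a_1,\qquad c_k=a_k\quad(2\leq k\leq 2d).$$
All the $c_k$ have trace zero with respect to $\omega_Z$, so $F\wedge\omega_Z^2=0$. By Proposition \ref{bundle}, $X$ is a balanced manifold of dimension $3+d$, with $\rho=4\pi h$ and $s=4\pi\lambda$.

Since $Z$ is simply connected, the homotopy sequence of $\pi$ reads
$$H_2(Z,\Z)\longrightarrow\Lambda\longrightarrow\pi_1(X)\longrightarrow1 .$$
Up to sign, the first map sends $\beta$ to $\sum_k(c_k\cdot\beta)e_k$. It is onto, because the classes of the $c_k$ are part of a basis of $H^2(Z,\Z)$. Hence $X$ is simply connected.

Let $f:C\to X$ be a holomorphic map from a compact Riemann surface. Its projection to $S$ is constant. If its projection to $\PP^1$ has degree $\delta$, then \eqref{lift} gives $\delta e_1=0$. So $f$ maps into a fibre of $\pi$. For $d=1$, this shows that the fourfold $X$ has no rational curves. For $d=2,3$, it shows that $X$ has no compact curves.

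We have now covered the dimensions $4$, $5$ and $6$. For $n\geq7$, take the product of the example of dimension $5$ or $6$ with copies of $(S,\omega_S)$. A product of balanced metrics is balanced, and $\rho$ and $s$ do not change. The product is again simply connected and without compact curves. \qed

\section{Sheaves of positive minimal slope}

We prove the two parts of Theorem \ref{slopes} separately.

\subsection{The tangent bundle}

A K\"ahler base whose tangent bundle has positive minimal slope is rationally connected. We use instead Blanchard's threefold \cite{bl}, the twistor space of a flat torus, whose rational curves all have proportional classes.

Let $V=\OO(1)^{\oplus2}$ on $\PP^1$, with its Fubini--Study metric. To $x=(x_1,x_2)\in\C^2$ we attach the holomorphic section
$$\sigma_x(\zeta)=(u_1,u_2)=(x_1+\zeta\bar x_2,\ x_2-\zeta\bar x_1).$$
Since $|u|^2=(1+|\zeta|^2)|x|^2$, the map $x\mapsto\sigma_x(\zeta)$ is a real-linear isometry onto $V_\zeta$. Let $Z$ be the quotient of the total space of $V$ by the translations $\sigma_x$, $x\in\Z[i]^2$. It is a compact complex threefold, which the coordinates $(\zeta,x)$ identify smoothly with $\PP^1\times\C^2/\Z[i]^2$. The projection to $\PP^1$ gives an exact sequence
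\begin{equation}\label{tz}
0\to\OO(1)^{\oplus2}\to T_Z\to\OO(2)\to0 .
\end{equation}

We need three forms which involve only the differentials $dx_j$ and $d\bar x_j$. These are the Euclidean volume form $v$, the K\"ahler form $\omega_\zeta$ of the fibre $V_\zeta$, and
$$a=\frac i2\,(dx_1\wedge d\bar x_1-dx_2\wedge d\bar x_2).$$
The complex structures of the fibres are orthogonal and induce the same orientation. The form $a$ is anti-self-dual, so on each fibre it is a primitive $(1,1)$-form. Thus
$$\omega_\zeta^2=2v,\qquad a^2=-2v,\qquad a\wedge\omega_\zeta=0,$$
and $a$ has eigenvalues $\pm1$ with respect to $\omega_\zeta$. Since the curves $\{x=\mathrm{const}\}$ are holomorphic, $a$ and $\omega_\zeta$ are of type $(1,1)$ on $Z$. Therefore
$$\omega_Z=\tfrac32\,h+2\omega_\zeta-a$$
is a Hermitian metric, with
\begin{equation}\label{square}
\omega_Z^2=6v+3h\wedge(2\omega_\zeta-a),\qquad \omega_Z^3=27\,h\wedge v .
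\end{equation}
Each term of $d\omega_\zeta$ contains $d\zeta$ or $d\bar\zeta$, so $h\wedge d\omega_\zeta=0$ and $\omega_Z$ is balanced.

\begin{proof}[Proof of Theorem \ref{slopes}\textup{(a)}]
The closed $(1,1)$-form $c_1=h-a$ has integral periods. By \eqref{square},
$$h\wedge\omega_Z^2=6\,h\wedge v=a\wedge\omega_Z^2 .$$
So Proposition \ref{bundle} applies, with an elliptic curve $T=\C/(\Z+\Z\tau)$ and $e_1=1$. It gives a balanced fourfold $\pi:X\to Z$.

Let $f:\PP^1\to X$ be holomorphic. Its projection to $\C^2/\Z[i]^2$ is null-homotopic, so $\int f^*a=0$. By \eqref{lift}, also $\int f^*h=0$. Hence $\pi\circ f$ maps into a fibre of $Z\to\PP^1$. This fibre is a torus, so $\pi\circ f$ is constant, and then so is $f$.

It remains to show that $T_X$ has positive minimal slope. The pull-back of $\OO(1)$ to $X$ has positive degree. By \eqref{tz} and Remark \ref{degree}, $\pi^*T_Z$ has positive minimal slope. The vector field $\partial/\partial w$ gives an exact sequence
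$$0\to\OO_X\to T_X\to\pi^*T_Z\to0 .$$
Suppose that $\mathcal Q$ is a non-zero torsion-free quotient of $T_X$ with $\deg\mathcal Q\leq0$. The image $\mathcal I$ of $\OO_X$ in $\mathcal Q$ is either zero or isomorphic to $\OO_X$. So $\mathcal Q/\mathcal I$ is a quotient of $\pi^*T_Z$ of degree at most $0$. By Remark \ref{degree}, it is supported in codimension at least $2$. It follows that $\OO_X\to\mathcal Q^{**}$ is an isomorphism.

The composition $T_X\to\mathcal Q^{**}\simeq\OO_X$ is then a holomorphic $1$-form which takes the value $1$ on $\partial/\partial w$. After averaging over $T$, it can be written as $\theta+\pi^*\psi$, with $\psi$ a smooth $(1,0)$-form on $Z$. By \eqref{curvature}, $\db\psi=h-a$. Since $v=-a^2/2$ is a closed $(2,2)$-form, we get
$$0=\int_Z\db\psi\wedge v=\int_Z(h-a)\wedge v=1,$$
a contradiction.
\end{proof}

\subsection{Foliations}

Let $Z=(\PP^1)^r\times E$, and let $h_k$ be the pull-back of $h$ from the $k$-th factor. Let $L_k$ be the tensor product of the tautological bundle of that factor with a line bundle $M_k$ on $E$. Take $T=\C/(\Z+\Z\tau)$ with $\operatorname{Im}\tau>0$, and lattice vectors $e_1=1,e_2,\dots,e_r$. Let $\pi:X\to Z$ be the associated bundle.

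\begin{prop}\label{foliation}
The manifold $X$ carries a foliation $\mathcal F$ of rank $r$ which has positive minimal slope for every balanced metric on $X$. The smallest analytic subset containing a general leaf has dimension $r+1$.
\end{prop}

\begin{proof}
Let $z_1,\dots,z_r$ be the affine coordinates. Over $\C^r\times E$ we use the frames $\sigma_k=(z_k,1)\otimes\mu_k$, where $\mu_k$ is a local frame of $M_k$. By \eqref{transition}, another choice of the $\mu_k$ changes $w$ by a function on an open subset of $E$. So the coordinate vector fields $\partial/\partial z_k$ are well defined on $\pi^{-1}(\C^r\times E)$.

Near $z_k=\infty$, put $y=1/z_k$ and use the frame $y\sigma_k$. Then $w'=w-\frac{e_k}{2\pi i}\log y$, and
$$\frac{\partial}{\partial z_k}=-y^2\frac{\partial}{\partial y}+\frac{e_k}{2\pi i}\,y\,\frac{\partial}{\partial w'}.$$
Thus $\partial/\partial z_k$ extends holomorphically to $X$ and vanishes on the divisor $D_k=\{z_k=\infty\}$. These commuting vector fields define an injection $\bigoplus_k\OO(D_k)\to T_X$. Let $\mathcal F$ be the saturation of its image. Each $\OO(D_k)$ has positive degree, so $\mathcal F$ has positive minimal slope by Remark \ref{degree}.

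Over $\C^r\times E$, the leaves are the sets $\C^r\times\{b\}\times\{w_0\}$. Let $A\subset X$ be an analytic subset containing one of them. Fix $z_2,\dots,z_r$ and $w_1\in\C$, and use the coordinates $(y,w')$ near $D_1$. The leaf meets the disc $\{w'=w_1\}$ at the points
$$y=\exp\bigl(2\pi i(w_0-w_1+l\tau)\bigr),\qquad l\in\Z,\ l\gg0,$$
which tend to $0$. So $A$ contains this disc. Letting $z_2,\dots,z_r$ and $w_1$ vary, we see that $A$ contains an open subset of the connected submanifold $\pi^{-1}((\PP^1)^r\times\{b\})$. Hence it contains the whole submanifold, which has dimension $r+1$ and contains the leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}\textup{(b)}]
For the threefold, apply Proposition \ref{foliation} with $r=1$ to Example \ref{first}.

For the fivefold, let $j=e^{2\pi i/3}$. Take $r=3$, trivial bundles $M_k$, the lattice $\Lambda=\Z[j]$, and $e_k=j^{k-1}$. Set
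$$H=h_1+h_2+h_3,\qquad c=h_1+jh_2+j^2h_3,\qquad\omega_Z=H+\eta .$$
Then $d\theta=c$, and $c\wedge\omega_Z^3=0$ because $1+j+j^2=0$. So Proposition \ref{bundle} gives a balanced metric $\omega$ on $X$.

Here $X$ is the quotient of $(\C^2\setminus\{0\})^3\times E$ by the kernel of the homomorphism \eqref{phi}. Let $b_0\in E$ be a point of order $3$. Since $\phi(t_3,t_1,t_2)=j\phi(t_1,t_2,t_3)$, the map
$$(p_1,p_2,p_3,b)\mapsto(p_3,p_1,p_2,b+b_0)$$
induces an automorphism $g$ of $X$, of order $3$ and without fixed points. We have $g^*\theta=j\theta$ and $g^*c=jc$, and $g$ preserves $\omega$ and $\mathcal F$. Hence $Y=X/\langle g\rangle$ is a balanced fivefold with a foliation of rank $3$. The covering $X\to Y$ is finite and unramified, so this foliation has both properties in Proposition \ref{foliation}.

We must show that $Y$ satisfies the $\partial\db$-lemma. The torus $T$ acts holomorphically on the finite-dimensional Dolbeault cohomology of $X$. It acts trivially, since it is compact and connected. By averaging, the Dolbeault cohomology of $X$ is computed by the $T$-invariant forms, which are generated by $\theta$, $\bar\theta$ and the forms on $Z$.

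Let $\xi$ be a non-zero holomorphic $1$-form on $E$. The algebra generated by $h_1,h_2,h_3,\xi,\bar\xi$ maps isomorphically onto the Dolbeault cohomology of $Z$. Filtering by the degree in $\theta$ and $\bar\theta$, we see that the algebra
$$\mathcal B=\C[h_1,h_2,h_3]/(h_1^2,h_2^2,h_3^2)\otimes\textstyle\bigwedge(\theta,\bar\theta,\xi,\bar\xi)$$
computes the Dolbeault cohomology of $X$. Its $g$-invariant part therefore computes that of $Y$.

In $\mathcal B$ we have
\begin{equation}\label{relations}
c\bar c=-\tfrac12H^2,\qquad H^2c=0,\qquad H^3\neq0 .
\end{equation}
In particular $Hc\neq0$. On the polynomials in the $h_k$, the eigenspaces of $g^*$ for the eigenvalues $1$, $j$ and $j^2$ have the bases
$$\{1,H,H^2,H^3\},\qquad\{c,Hc\},\qquad\{\bar c,H\bar c\}.$$
So the invariant part of $\mathcal B$ is $\mathcal B_0\otimes\bigwedge(\xi,\bar\xi)$, where $\mathcal B_0$ has the basis
$$H^p,\ H^p\theta\bar\theta\quad(0\leq p\leq3),\qquad H^p\bar c\,\theta,\ H^pc\,\bar\theta\quad(p=0,1).$$
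From $\db\theta=c$, $\db\bar\theta=0$ and \eqref{relations}, we get for $p=0,1$
$$\db(H^p\bar c\,\theta)=-\tfrac12H^{p+2},\qquad \db(H^p\theta\bar\theta)=H^pc\,\bar\theta,$$
and the other basis elements are $\db$-closed. The cohomology of $\mathcal B_0$ thus has the basis
$$1,\qquad H,\qquad iH^2\theta\bar\theta,\qquad iH^3\theta\bar\theta .$$
These four forms are real, and they are $d$-closed by \eqref{relations}.

Their products with $\bigwedge(\xi,\bar\xi)$ span a bigraded space of $d$-closed forms on $Y$. This space is stable under conjugation and maps isomorphically onto the Dolbeault cohomology. Hence the Fr\"olicher spectral sequence of $Y$ degenerates at $E_1$, and the Hodge filtration defines a pure Hodge structure of weight $k$ on each $H^k(Y,\C)$. By \cite{dgms}, (5.21), these two properties together are equivalent to the $\partial\db$-lemma.
\end{proof}

\begin{remark}
The fivefold $Y$ is uniruled. Indeed, $X$ is trivial over the rational curves of degree $(1,1,1)$ in $(\PP^1)^3\times\{b\}$. On the other hand, the manifolds constructed for Theorem \ref{main} do not satisfy the $\partial\db$-lemma. We do not know whether a balanced $\partial\db$-manifold of positive total Chern scalar curvature must be uniruled.
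\end{remark}

\end{document}
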